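# Necessary and sufficient conditions for Studentized multivariate central limit theorems in linear structural and functional error-in-variables models

Claude

*Autonomous unpublished manuscript*

**Abstract:** Martsynyuk (2007) proved two Studentized joint central limit theorems (CLT's) for estimators of the slope, the intercept and an error variance in linear error-in-variables models. She assumed four error moments and regularity of the explanatory variables. We determine when these CLT's hold. With only two error moments, we give a necessary and sufficient condition for the first CLT, and a further condition that is necessary and sufficient for the second, data-based, CLT to hold along with it. Both conditions have the same form in the structural and functional models. Under four moments they become explicit. In the structural model, either CLT holds if and only if the explanatory variable is in the domain of attraction of the normal law. In the functional model, both hold if and only if the design satisfies Noether's condition and its centered sum of squares grows faster than $\sqrt n$. We also prove a converse CLT for the multivariate Student statistic of independent, not identically distributed, vectors.

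**AMS subject classifications:** Primary 60F05, 62J99; secondary 60E07.

**Keywords and phrases:** error-in-variables model, multivariate Student statistic, generalized domain of attraction of the normal law, leverage, weak identification.

## 1. Introduction

Sections 1.1–1.3 describe the models, assumptions and statistics. Section 1.4 relates our results to earlier work.

### 1.1. Linear structural and functional error-in-variables models (SEIVM and FEIVM)

The observations are
$$y_i=\beta\xi_i+\alpha+\delta_i,\qquad x_i=\xi_i+\varepsilon_i,\qquad 1\le i\le n.$$
The latent sequence $\xi_1,\xi_2,\dots$ is random in the SEIVM and deterministic in the FEIVM.

For any numbers $a_1,\dots,a_n$, let $\bar a$ be their mean, $\tilde a_i=a_i-\bar a$, and $\|a\|^2=\sum a_i^2$. Products and powers of such $n$-vectors are taken coordinatewise. Put $s_{i,xy}=\tilde x_i\tilde y_i$ and $S_{xy}=n^{-1}\sum s_{i,xy}$, and similarly for other pairs. Also put
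$$e_i=\delta_i-\beta\varepsilon_i,\qquad \sigma^2=Ee^2,\qquad B_n=\|\tilde\xi\|^2 .$$

### 1.2. Assumptions in SEIVM and FEIVM

The following assumption is always in force.

**(A)** The pairs $(\delta_i,\varepsilon_i)$ are i.i.d., with mean zero and positive definite covariance matrix $\Gamma=\begin{pmatrix}\lambda\theta&\mu\\ \mu&\theta\end{pmatrix}$.

The others are used only where stated.

**(A4)** $E\delta^4+E\varepsilon^4<\infty$.

**(E)** The law of $e$ is not concentrated on two points.

**(C)** No nonzero polynomial of degree at most two in $(\delta,\varepsilon)$ vanishes almost surely.

**(S)** In the SEIVM, the $\xi_i$ are i.i.d., nondegenerate, and independent of the errors.

**(F)** In the FEIVM, $\liminf B_n/n>0$.

Condition (C) implies (E), and it holds whenever the errors have a joint density.

The index $j$ specifies the identifiability assumption and the unknown variance $\gamma$:

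- $j=1$: $\lambda$ is known, $\mu=0$, and $\gamma=\theta$;
- $j=2$: $\lambda\theta$ and $\mu$ are known, and $\gamma=\theta$;
- $j=3$: $\theta$ and $\mu$ are known, and $\gamma=\lambda\theta$.

For $j=1,2$ we assume $\beta\ne0$. We fix $j$ and suppress it in the notation.

### 1.3. Estimators and their Studentization

In all cases $\hat\alpha=\bar y-\bar x\hat\beta$. For $j=1$,
$$\hat\beta=\frac{S_{yy}-\lambda S_{xx}+\sqrt{(S_{yy}-\lambda S_{xx})^2+4\lambda S_{xy}^2}}{2S_{xy}},\qquad \hat\gamma=\frac{S_{yy}-2\hat\beta S_{xy}+\hat\beta^2S_{xx}}{\lambda+\hat\beta^2}.$$
For $j=2$ and $j=3$, respectively,
$$\hat\beta=\frac{S_{yy}-\lambda\theta}{S_{xy}-\mu},\quad \hat\gamma=S_{xx}-\frac{S_{xy}-\mu}{\hat\beta};\qquad \hat\beta=\frac{S_{xy}-\mu}{S_{xx}-\theta},\quad \hat\gamma=S_{yy}-(S_{xy}-\mu)\hat\beta .$$

We use the Studentization of [10]. For $j=1,2,3$, let $U$ be $2S_{xy}$, $S_{xy}-\mu$, $S_{xx}-\theta$, respectively. Let $L=(1-2/n)(\lambda+\hat\beta^2)$ for $j=1$, and $L=1$ otherwise. Let $\psi(t)=t^{-2}$ for $j=2$, and $\psi(t)=1$ otherwise. Define $z_i(t)=(u_i(t),v_i(t),w_i(t))$ by
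$$u_i(t)=\begin{cases}-\dfrac{2t^2}{\lambda+t^2}\Big(\lambda s_{i,xx}-s_{i,yy}-\dfrac{\lambda-t^2}{t}s_{i,xy}\Big),&j=1,\\ (s_{i,yy}-\lambda\theta)-t(s_{i,xy}-\mu),&j=2,\\ (s_{i,xy}-\mu)-t(s_{i,xx}-\theta),&j=3,\end{cases}$$
$$v_i(t)=y_i-\alpha-tx_i-\frac{\bar x}{U}u_i(t),\qquad w_i(t)=\psi(t)\{(s_{i,yy}-\lambda\theta)-2t(s_{i,xy}-\mu)+t^2(s_{i,xx}-\theta)\}.$$

Vectors are rows. Let $V(t)$ be the sample covariance matrix of the $z_i(t)$, with divisor $n-1$, and let
$$\Theta_n=\big(U(\hat\beta-\beta),\ \hat\alpha-\alpha,\ L(\hat\gamma-\gamma)\big).$$
The two CLT's in question are
$$\textbf{(a)}\quad T_n:=\sqrt n\,\Theta_nV(\beta)^{-T/2}\xrightarrow{\mathcal D}N(0,I_3),\qquad\qquad \textbf{(b)}\quad \hat T_n:=\sqrt n\,\Theta_nV(\hat\beta)^{-T/2}\xrightarrow{\mathcal D}N(0,I_3).$$
Here $V^{-T/2}=(V^{1/2})^{-T}$, where $V^{1/2}$ is the lower triangular Cholesky root or the symmetric root. As in [10], a CLT is said to hold if it holds for both roots. A statistic that is undefined is set equal to zero.

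### 1.4. Introduction to main results

Martsynyuk [10, Theorem 2.1] gave sufficient conditions for (a) and (b). She assumed (A4) and a continuity condition on the errors. In the SEIVM she required $\xi$ to be in the domain of attraction of the normal law (DAN). In the FEIVM she required a finite limit of $\bar\xi$, a positive or infinite limit of $\overline{\xi^2}$, and $\max\xi_i^2/\sum\xi_i^2\to0$.

The closest converse known to us in these models is [9, Theorem 1]. It concerns the slope alone, Studentized at the true $\beta$, in the SEIVM without intercept, and it assumes (A4) and $E|\xi|<\infty$.

Much more is known for sample means. Giné, Götze and Mason [4] showed that Student's statistic is asymptotically standard normal only for centered laws in DAN. The multivariate analogue involves the generalized domain of attraction of the normal law (GDAN). It was proved in special cases in [3, 11], and for all i.i.d. vectors by Wang and Zhou [14]. Li, Liu, Shao, Shi and Xu [7] settled the univariate problem for independent triangular arrays, and we use their theorem.

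These results do not by themselves decide (a) or (b). The estimators are nonlinear, the $z_i$ are dependent, and the FEIVM leads to vectors that are not identically distributed. Moreover, $\hat T_n$ is not close to a Student statistic once some observation has nonnegligible leverage.

Theorem 2.1 characterizes the conclusion of [10, Theorem 2.1] without assuming fourth moments. Theorems 2.2 and 2.3 give explicit criteria under four moments and treat (b) on its own. Theorem 3.1 extends the theorem of [7] to vectors.

## 2. Main results

### 2.1. Main results with remarks

Call a triangular array of vectors $f_i=f_{ni}\in\mathbb R^d$, independent for each $n$, **standard** if
$$\sum f_i\xrightarrow{\mathcal D}N(0,I_d),\qquad \sum f_i^Tf_i\xrightarrow{P}I_d,\qquad \max|f_i|\xrightarrow{P}0 .$$
Let $r_n$ be the sample multiple correlation coefficient of $u_i(\beta)$ with the pair $(e_i,w_i(\beta))$, and put $\Lambda_n=(1-r_n^2)^{-1}$. Consider the following conditions.

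**(N)** There are nonrandom matrices $A_n$ such that the array $(x_ie_i-E\varepsilon e,\ e_i,\ e_i^2-\sigma^2)A_n$ is standard.

**(L)** $\Lambda_n\sum\tilde x_i^4/B_n^2\xrightarrow{P}0$.

**(D1)** $B_n/\sqrt n\to\infty$.

**(D2)** $\max\tilde\xi_i^2/(n+B_n)\to0$.

**(D3)** $\max\tilde\xi_i^2/B_n\to0$ (Noether's condition).

In the SEIVM the last three limits are in probability. By Theorem 4.2, in that model (N) means $(xe,e,e^2)\in\mathrm{GDAN}$, and (D3) means $\xi\in\mathrm{DAN}$.

**Theorem 2.1.** *Assume (S) in the SEIVM, and (F) and (C) in the FEIVM.*

1. *(a) holds if and only if (N) holds.*
2. *(a) and (b) both hold if and only if (N) and (L) hold.*
3. *Under (N), condition (L) implies (D3), and it is equivalent to (D3) if $Ee^4<\infty$.*

**Theorem 2.2.** *In the SEIVM, assume (A4), (S) and (E). Then (a), (b) and $\xi\in\mathrm{DAN}$ are equivalent.*

**Theorem 2.3.** *In the FEIVM, assume (A4). Assume also either (C), or both (E) and (F).*

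1. *(a) holds if and only if (D1) and (D2) hold.*
2. *(a) and (b) both hold if and only if (D1) and (D3) hold.*
3. *(b) alone implies (D1). If $e$ is a scale mixture of nondegenerate centered normal laws, then (b) alone is equivalent to (D1) and (D3).*

**Remark 2.1.** Condition (E) is necessary for (a). If $e$ takes two values, then $\tilde e_i^2$ is an affine function of $e_i$, so $V(\beta)$ is singular. The continuity condition of [10] does not exclude this: take $\varepsilon$ normal and $e$ an independent random sign. The design conditions of [10] also formally allow constant $\xi_i$. Thus [10, Theorem 2.1] should be read with (E), and with $\lim\overline{\xi^2}>(\lim\bar\xi)^2$ in the FEIVM. So read, it is contained in Theorems 2.2 and 2.3.

**Remark 2.2.** Normal errors satisfy (C). Hence (D1) and (D3) are exactly the designs for which (b) holds for every error law satisfying (A4) and (C). This parallels Eicker's theorem [1] for ordinary regression. A condition of type (D1) was used for consistency by Gallo [2].

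**Remark 2.3.** Our proofs of necessity use the Cholesky root only. We do not decide whether the symmetric root alone forces the same conditions. We also do not characterize (b) alone beyond Theorems 2.2 and 2.3, nor treat functional models in which both (F) and (A4) fail.

### 2.2. Interplay between SEIVM and FEIVM

Theorem 2.1 shows that the criteria, like the statistics, have one form in both models. In each model, (a) and (b) hold in cases not covered by [10], and (a) can hold while (b) fails.

**Remark 2.4.** In the FEIVM with (A4) and (C), let $\xi_i=i^a$ with $a\ne0$. Both CLT's hold if $a>-1/4$, and both fail otherwise. None of these designs meets the conditions of [10]. If instead $\xi_i=i^{1/3}$ when $i$ is a power of two and $\xi_i=0$ otherwise, then (a) holds and (b) fails.

**Remark 2.5.** In the SEIVM, let $\beta\ne0$ and let $\delta,\varepsilon$ be independent Student variables with four degrees of freedom, so that (A4) fails. Both $\delta^2$ and $\varepsilon^2$ are in DAN, with norming of order $\sqrt{n\log n}$. By the proof of [10, Theorem 3.2], the centered vector $(\delta^2,\varepsilon^2,e)$ becomes standard under diagonal norming.

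If $\|\xi\|^2=o_P(n\log n)$, the terms $\xi e$ and $\delta\varepsilon$ are negligible on this scale. Then $(xe,e^2)$ may be replaced by $(-\beta\varepsilon^2,\delta^2+\beta^2\varepsilon^2)$, and (N) holds. If $\xi$ has a moment of order greater than two, (L) also holds, by (3.14) below.

Now let $\xi$ equal $t_k=\exp(4^k)$ with probability $2^kt_k^{-2}$, $k\ge1$, and equal zero otherwise. Then $\|\xi\|^2=O_P(n\sqrt{\log n})$, but $\xi\notin\mathrm{DAN}$ by Lévy's criterion. Hence (a) holds and (b) fails. Without fourth moments, therefore, DAN is not necessary for (a).

## 3. Auxiliary results and proofs of main results

Cholesky roots are used unless stated otherwise. We pass to subsequences freely. Letters $c,C,K$ denote positive constants, and $G$ is a standard normal variable.

### 3.1. A converse CLT for the multivariate Student statistic

For vectors $Z_1,\dots,Z_n$, let $St_n(Z)=\sqrt n\,\bar Z\,V_{ZZ}^{-T/2}$, where $V_{ZZ}$ is their sample covariance matrix.

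**Theorem 3.1.** *Let the vectors $Z_{ni}\in\mathbb R^d$, $i\le n$, be independent for each $n$. With the Cholesky root, $St_n(Z)\xrightarrow{\mathcal D}N(0,I_d)$ if and only if $Z_{ni}A_n$ is standard for some nonrandom matrices $A_n$.*

The case $d=1$ is the theorem of [7], and the i.i.d. case is contained in [14]. The passage to higher dimensions rests on replacing sample regression coefficients by constants.

**Lemma 3.1.** *Let $(f_i,g_i)$, $i\le n$, be independent, with $f_i$ standard and $g_i$ real. There are nonrandom vectors $a_n$ such that $r_i=g_i-\langle a_n,f_i\rangle$ satisfies $|\sum r_if_i|=o_P(1)\|r\|$.*

*Proof.* Let $\hat a$ and $\varrho$ be the coefficient vector and residual norm in the least squares regression of $g$ on $f$. Let $\hat a',\varrho'$ come from an independent copy of the sample. Let $a^*,\varrho^*$ come from the pooled sample, with residuals $d_i,d_i'$. The pooled normal equations give
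$$\sum d_if_i=\tfrac12\sum(d_if_i-d_i'f_i').$$

Swap the two observations with index $i$ at random, independently for each $i$. This preserves the joint law and the pooled fit. It turns the right side into a sum with random signs, whose conditional second moment is at most $(\varrho^*)^2\max_i(|f_i|^2\vee|f_i'|^2)$. Hence $|\hat a-a^*|=o_P(1)\varrho^*$, and likewise for $\hat a'$. Pythagoras' theorem now gives $(\varrho^*)^2=(1+o_P(1))(\varrho^2+\varrho'^2)$. So, for some $\epsilon_n\downarrow0$,
$$P\{|\hat a-\hat a'|>\epsilon_n(\varrho+\varrho')\}\le\epsilon_n .$$

Let $k_n$ be a $\sqrt{\epsilon_n}$-quantile of $\varrho$. By Fubini's theorem, some realization $(a_n,\varrho_n')$ of $(\hat a',\varrho')$ has $\varrho_n'\le k_n$ and makes the conditional probability of the displayed event at most $\sqrt{\epsilon_n}$. Therefore $|\hat a-a_n|\le2\epsilon_n\varrho$ with probability at least $1-2\sqrt{\epsilon_n}$. Finally, $\sum r_if_i=(\hat a-a_n)\sum f_i^Tf_i$ and $\varrho\le\|r\|$. □

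*Proof of Theorem 3.1.* The statistic is invariant under right multiplication of the $Z_i$ by an upper triangular matrix with positive diagonal. After an orthogonal change, any $A_n$ as in the theorem has this form for large $n$. This proves sufficiency.

For necessity, note that the first $k$ coordinates of $St_n(Z)$ form the Student statistic of the first $k$ coordinates of the $Z_i$. Suppose that a nonrandom triangular matrix transforms the first $k-1$ coordinates into a standard array $f_i$; for $k=1$ this is vacuous. Apply Lemma 3.1 to the $k$th coordinate.

The vectors $(f_i,r_i/\|r\|)$ have Gram matrix tending to $I_k$, and their Student statistic tends to $N(0,I_k)$. Their sum is therefore tight. So centering is negligible, and the sum itself tends to $N(0,I_k)$. By Theorem 4.1, $r_i/b_n$ is standard for some constants $b_n>0$. Hence $(f_i,r_i/b_n)$ is standard, which completes the induction. □

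**Lemma 3.2.** *Let $(f_i,\zeta_i)$, $i\le n$, be independent, with $f_i$ standard and $\zeta_i\ge0$. Every limit law of $(\sum f_i,\sum\zeta_i)$ on $\mathbb R^d\times[0,\infty]$ is a product law.*

*Proof.* If $\sum E\min(\zeta_i,1)\to\infty$, then $\sum\zeta_i\to\infty$ in probability, and there is nothing to prove. So assume that these sums are bounded. By truncation we may suppose $|f_i|\le\epsilon_n\to0$. For $s>0$,
$$\Big|\mathrm{cov}\big(e^{\mathrm i\langle t,\sum f_i\rangle},e^{-s\sum\zeta_i}\big)\Big|\le\sum\big|\mathrm{cov}(e^{\mathrm i\langle t,f_i\rangle},e^{-s\zeta_i})\big|\le2|t|\epsilon_n\sum E(1-e^{-s\zeta_i})\to0.\qquad\square$$

### 3.2. Expansions of the Studentized estimators

A superscript $(k)$ denotes a coordinate, and $\iota_k$ is the $k$th unit row vector. For rows $Y_i$, we write $Y_+=\sum Y_i$ and $Y^{(k)}=(Y_i^{(k)})_{i\le n}$. For an $n$-vector $a$, put $[a]=\|a\|+|\sum a_i|$.

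Let $b=\hat\beta-\beta$. For $j=1,2,3$, respectively, let
$$(\phi,\kappa)=\Big(2\beta,\frac{\beta}{\lambda+\beta^2}\Big),\qquad(\beta,1/\beta),\qquad(1,0).$$
Put
$$\eta_i=\varepsilon_i+\kappa e_i,\qquad q_i=\eta_ie_i-E\eta e,\qquad p_i=e_i^2-\sigma^2,\qquad X_i=\tilde\xi_ie_i+q_i,$$
$$Y_i=\big((\tilde\xi_i+\tilde\eta_i)\tilde e_i-E\eta e,\ e_i,\ \tilde e_i^2-\sigma^2\big),\qquad Z_i=\big((\xi_i-m_n)e_i+q_i,\ e_i,\ p_i\big).$$
Here $m_n=\bar\xi$ in the FEIVM. In the SEIVM, $m_n=E\xi$ if this is finite, and $m_n=0$ otherwise.

The $Z_i$ are independent. They differ from the vectors in (N) by an invertible nonrandom linear map, so (N) says that some $Z_iA_n$ is standard. Since $Y_i^{(1)}-X_i=-\bar\eta e_i-\bar e(\tilde\xi_i+\tilde\eta_i)$,
$$[Y^{(1)}-X]=O_P(1+\sqrt{B_n/n}),\qquad[Z^{(1)}-X]=O_P(\sqrt n\,|\bar\xi-m_n|),\qquad[Y^{(3)}-p]=O_P(1).\tag{3.1}$$

Direct substitution gives $z_i(\beta)=Y_iM_n$ and $n\Theta_n=Y_*M_n$, where
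$$M_n=\begin{pmatrix}\phi&-\phi\bar x/U&0\\0&1&0\\0&0&\psi(\beta)\end{pmatrix},\qquad Y_*=\Big(\frac{nUb}{\phi},\ n\bar e,\ \frac{nL(\hat\gamma-\gamma)}{\psi(\beta)}\Big).$$
Let $W_Y$ and $W$ be the centered Gram matrices of the $Y_i$ and the $Z_i$. Then
$$T_n=\sqrt{1-1/n}\;Y_*W_Y^{-T/2}J,\qquad J=\mathrm{diag}(\mathrm{sign}\,\phi,1,1).\tag{3.2}$$
In particular, $|Y_*^{(k)}|\le(1+o(1))|T_n|\,\|Y^{(k)}\|$. Also $\Lambda_n=(W_Y)_{11}(W_Y^{-1})_{11}$.

**Lemma 3.3.** *Assume (S), or (F), or both (A4) and (D1). Then $b\xrightarrow{P}0$, $nU/(\phi B_n)\xrightarrow{P}1$, and*
$$b=(1+o_P(1))Y_+^{(1)}/B_n,\qquad\|\tilde x^2-\tilde\xi^2\|=o_P(B_n),\tag{3.3}$$
$$Y_*^{(1)}=(1+O_P(b))Y_+^{(1)},\qquad Y_*^{(3)}=(1+O_P(b))Y_+^{(3)}+O_P(|bY_+^{(1)}|)+o_P(1).\tag{3.4}$$
*Up to a vector not depending on $i$, we have $z_i(\hat\beta)=\hat Y_iM_n$, where*
$$\hat Y_i=Y_i-b\tilde x_i^2\iota_1+\Delta_i,\qquad\|\Delta\|=O_P(|b|)\big(\|Y^{(1)}\|+\|Y^{(3)}\|+\sqrt{n+B_n}+|b|B_n\big),\tag{3.5}$$
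*and $\|\Delta\|^2=\sum|\Delta_i|^2$.*

*Proof.* Let $D_n=\begin{pmatrix}S_{yy}&S_{xy}\\S_{xy}&S_{xx}\end{pmatrix}-\Gamma$, with entries $D_{yy},D_{xy},D_{xx}$. Then
$$nD_n=B_n(\beta,1)^T(\beta,1)+O_P(\sqrt{B_n})+o_P(n),$$
and under (A4) the last term is $O_P(\sqrt n)$. So $nD_n/B_n\to(\beta,1)^T(\beta,1)$ in probability. Each $\hat\beta$ is a function of $D_n$, homogeneous of degree zero, and continuous at this limit with value $\beta$. This proves the first two claims.

For $j=2,3$ we have $Y_*^{(1)}=Y_+^{(1)}$. For $j=1$, the roots of $S_{xy}t^2+(\lambda S_{xx}-S_{yy})t-\lambda S_{xy}$ are $\hat\beta$ and $-\lambda/\hat\beta$. Evaluating this polynomial at $\beta$ gives
$$Y_*^{(1)}=Y_+^{(1)}\frac{(\lambda+\beta^2)\hat\beta}{\beta(\lambda+\beta\hat\beta)} .$$
This yields the first parts of (3.3) and (3.4).

For $j=1,2,3$, respectively, $Y_*^{(3)}$ is $1-2/n$, $\beta^2/\hat\beta^2$, or $1$ times
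$$n(D_{yy}-2\hat\beta D_{xy}+\hat\beta^2D_{xx})=Y_+^{(3)}-2b(Y_+^{(1)}-\kappa Y_+^{(3)})+nb^2D_{xx}.$$
Since $Y_+^{(3)}=o_P(n)$, the second part of (3.4) follows.

Next, $\|\tilde x^2-\tilde\xi^2\|\le2\sqrt{B_n}\max|\tilde\varepsilon_i|+\|\tilde\varepsilon^2\|$. Here $\|\tilde\varepsilon^2\|$ is always $o_P(n)$, and it is $O_P(\sqrt n)$ under (A4). As $\max\tilde\varepsilon_i^2\le\|\tilde\varepsilon^2\|$, this proves (3.3).

Finally, replacing $\beta$ by $\hat\beta$ replaces $\tilde e_i$ by $\tilde e_i-b\tilde x_i$, and changes $\phi,\kappa,\psi$ by $O_P(b)$. Up to constants, each column of $\Delta$ is thus a combination of $Y^{(1)}$, $Y^{(3)}$, $\tilde x$ and $b\tilde x^2$ with coefficients $O_P(b)$. □

We record a consequence. Suppose that $s_n$, possibly random, satisfies
$$\sqrt n+[Y^{(1)}]=O_P(s_n),\qquad\rho_n:=s_n^2/B_n=o_P(\sqrt n),\qquad|b|\,\|p\|=o_P(\sqrt n).\tag{3.6}$$
Then $|b|s_n$ and $b^2B_n$ are $O_P(\rho_n)$, so $\|\Delta\|=o_P(\sqrt n)$. Put $\omega_i=\tilde\xi_i^2/B_n$. The vector $Y^{(1)}-Y_+^{(1)}\omega$ has sum zero, so (3.3)–(3.5) give
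$$|\hat T_n^{(1)}|=\frac{|N_n|+o_P(1)}{Q_n+o_P(1)},\qquad N_n=\frac{Y_+^{(1)}}{s_n},\qquad Q_n=\Big\|\frac{Y^{(1)}}{s_n}-N_n\omega\Big\|.\tag{3.7}$$
Note that (D3) is equivalent to $\|\omega\|\to0$.

### 3.3. Reduction to independent vectors

Let $\mathbb 1_i$ indicate the event $|\delta_i|+|\varepsilon_i|\le K$, with $K$ large. Put $g_i=\tilde\xi_ie_i\mathbb 1_i$ and $F_i=(q_i,e_i,p_i,1)\mathbb 1_i$. Conditioning on the $\xi_i$ and using $\sum\tilde\xi_i=0$, Chebyshev's inequality gives
$$\|g\|^2=c_KB_n+O_P(\sqrt{B_n}\max|\tilde\xi_i|),\qquad\sum g_iF_i=O_P(\sqrt{B_n}),\tag{3.8}$$
where $c_K>0$.

**Lemma 3.4.** *Assume (S) or (F), and let $T_n^{(1)}\xrightarrow{\mathcal D}N(0,1)$. Then $Z_i^{(1)}/s_n$ is standard for some constants $s_n$, and $B_n=O_P(s_n^2)$. The same is true along subsequences.*

*Proof.* By (3.2) and (3.4), $\tau_n:=Y_+^{(1)}/\|Y^{(1)}\|\to N(0,1)$. We claim that $\sqrt{B_n}=O_P(\|Y^{(1)}\|)$.

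Suppose not. By (3.1) and the tightness of $\tau_n$, there are $\epsilon_n\to0$ such that, along a subsequence, $[X]\le\epsilon_n\sqrt{B_n}$ with probability bounded below. By (3.8), $\|X\|^2\ge\|g\|^2-O_P(\sqrt{B_n})$. So we may also require $|\tilde\xi_I|\ge c\sqrt{B_n}$, where $I$ is the first index maximizing $|\tilde\xi_i|$.

Replace the error pair with index $I$ by an independent copy. This leaves the law of the sample unchanged. With probability bounded below, the new $|X_I|$ exceeds a constant multiple of $\sqrt{B_n}$, while the sum and the norm of the other $X_i$ are $o(\sqrt{B_n})$. Then $|\tau_n|$ tends to one on an event of probability bounded below. This contradicts the continuous limit and proves the claim.

All differences in (3.1) are $o_P(\sqrt{B_n})$. When $E\xi^2=\infty$, this uses $n\bar\xi^2=o_P(\|\xi\|^2)$, which follows by splitting at a fixed level and applying the Cauchy–Schwarz inequality. Hence $Z_+^{(1)}/\|Z^{(1)}\|\to N(0,1)$, and Theorem 4.1 applies. □

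We shall also use the following observation. If $Z_i^{(1)}/s_n$ is standard, then
$$\|q\|=O_P(\sqrt{n+B_n})\ \text{ and }\ \max|q_i|=o_P(\sqrt{n+B_n})\quad\Longrightarrow\quad\text{(D2)}.\tag{3.9}$$
Indeed, these bounds give $s_n=O_P(\sqrt{n+B_n})$ and $\tilde\xi_Ie_I=o_P(\sqrt{n+B_n})$. The variable $e_I$ is independent of the $\xi_i$ and is nonzero with positive probability.

**Lemma 3.5.** *Assume the hypotheses of Theorem 2.1 and (E). Suppose that $Z_i^{(1)}/s_n$ is standard and that $e$ has a finite moment of some order greater than two. Then $E|\xi|<\infty$ in the SEIVM, and in both models*
$$\|W^{-1}\|=O_P(1/n),\qquad(W^{-1})_{11}=o_P(n/B_n),\tag{3.10}$$
$$\rho_n=s_n^2/B_n=O_P(n^{1/2-\epsilon_0})\quad\text{for some }\epsilon_0>0.\tag{3.11}$$

*Proof.* In the SEIVM, the common law of the $Z_i^{(1)}$ is in DAN. Thus $s_n^2=n^{1+o(1)}$, which gives (3.11). Independence and Fubini's theorem give $E|\xi|<\infty$, whence $B_n=o_P(n^2)$. By (S) and (E), the law of $Z_i$ lies in no affine hyperplane. Keeping only the observations in a large ball shows that $W\ge cnI_3$ with probability tending to one. This proves (3.10).

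In the FEIVM, (C) makes $EF_1^TF_1$ positive definite for large $K$. Keep only the terms with $\mathbb 1_i=1$ in
$$tWt^T=\min_{t_4}\sum(\langle Z_i,t\rangle+t_4)^2 .$$
By (3.8), with probability tending to one and uniformly in $t$,
$$tWt^T\ge t_1^2\{\|g\|^2-O_P(B_n/n)\}+cn|t|^2 .$$
This gives (3.10) along subsequences with $B_n=o(n^2)$. Along subsequences with $B_n\ge cn^2$, we have $\|q\|=o_P(n)$, so (3.9) gives (D3). Then $\|g\|^2=(c_K+o_P(1))B_n$, and (3.10) again follows.

For (3.11), put $h_n^2=\sum_{i\le n}q_i^2$. We have $\|Z^{(1)}\|/s_n\to1$. Also, $\|Z^{(1)}\|$ differs from $h_n$ by at most $\sigma\sqrt{10B_n}$ with probability at least $0.9$. For $n\le n'\le2n$, the variable $h_{n'}^2$ is at most a sum of two copies of $h_n^2$. Since $B_n$ is nondecreasing, it follows that for each $\epsilon>0$ and all large $n$,
$$s_{n'}\le(\sqrt2+\epsilon)s_n+C\sqrt{B_{n'}} .$$

By Hölder's inequality, $E|q|^r<\infty$ for some $r\in(1,2)$, so $h_n=o_P(n^{1/r})$. For $n_0=\lfloor n^{r/2}\rfloor$ this gives $s_{n_0}=O(\sqrt{B_n})$. Iterating the preceding inequality from $n_0$ to $n$, we obtain $s_n^2/B_n=O(n^{1-r/2+\epsilon})$ for every $\epsilon>0$. □

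**Lemma 3.6.** *In the setting of Lemma 3.3, let $Z_i^{(1)}/s_n$ be standard. Assume (3.10), $\rho_n=o_P(\sqrt n)$, and $E|\xi|<\infty$ in the SEIVM. Then (a) is equivalent to (N). If (N) holds and $|b|\,\|p\|=o_P(\sqrt n)$, then (L) implies (b), and (b) implies (D3).*

*Proof.* Write $|y|_W^2=yW^{-1}y^T$. By (3.1) and (3.10),
$$\sum|Y_i-Z_i|_W^2\xrightarrow{P}0,\qquad|Y_+-Z_+|_W\xrightarrow{P}0.\tag{3.12}$$
Also $|bY_+^{(1)}|=O_P(\rho_n)=o_P(\sqrt n)$, and
$$|b|\,|Y_+^{(3)}\iota_3|_W\le|b|\{|Y_+|_W+O_P(s_n/\sqrt n)\}=o_P(1+|Y_+|_W).$$
Therefore (3.2) and (3.4) give
$$T_n=St_n(Z)J+o_P(1+|St_n(Z)|).$$
Theorem 3.1 proves the equivalence for the Cholesky root.

Now assume (N) and consider the symmetric root. We have $H_n:=A_n^TW_YA_n\to I_3$ and $Y_*A_n\to N(0,I_3)$. With the polar factor $\mathcal O$ of Theorem 4.4,
$$T_n=\sqrt{1-1/n}\;Y_*A_nH_n^{-1/2}\,\mathcal O(H_n^{1/2}A_n^{-1}M_n).\tag{3.13}$$

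By Lemma 3.3, $\phi\bar x/U=k_n(1+\epsilon_1)+\epsilon_2$, where $\epsilon_1,\epsilon_2=o_P(1)$ and $k_n$ is nonrandom. In the FEIVM, $k_n=n\bar\xi/B_n$. In the SEIVM, $k_n=E\xi/\mathrm{Var}\,\xi$, read as zero when the variance is infinite. Let $M_n^0$ be $M_n$ with $k_n$ in place of $\phi\bar x/U$. Then $M_n=P_nM_n^0P_n'$, where $P_n=\mathrm{diag}(1,(1+\epsilon_1)^{-1},1)$ and $P_n'\to I_3$ in probability.

Since $|A_n^{-1}\iota_2^T|=O(\sqrt n)$ and $\|A_n\|=O(n^{-1/2})$, we have $A_n^{-1}P_nA_n\to I_3$. By Theorem 4.4, the polar factor in (3.13) is within $o_P(1)$ of the nonrandom orthogonal matrix $\mathcal O(A_n^{-1}M_n^0)$. This proves (a).

Under the additional assumption, (3.6) holds, so $\sum|\Delta_i|_W^2\to0$. Moreover,
$$\sum|b\tilde x_i^2\iota_1|_W^2=(1+o_P(1))N_n^2\,\Lambda_n\sum\tilde x_i^4/B_n^2 .$$
Thus (L) gives (3.12) with $\hat Y_i$ in its first part, and the same argument proves (b) for both roots.

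Conversely, $|\langle Y^{(1)},\omega\rangle|\le\max|Y_i^{(1)}|=o_P(s_n)$, so (3.7) becomes
$$|\hat T_n^{(1)}|=\frac{|N_n|}{\sqrt{1+N_n^2\|\omega\|^2}}+o_P(1).$$
The fraction is at most $|N_n|$. Under (b) both converge in law to $|G|$, so their difference tends to zero in probability. This forces $\|\omega\|\to0$. □

### 3.4. Proof of Theorem 2.1

*Part 1, sufficiency.* Under (N), each column of $Z$ is standard after scaling. In particular $p\in\mathrm{DAN}$, so $e$ has all moments of order less than four. Condition (E) holds, since otherwise $p$ is a multiple of $e$. Lemmas 3.5 and 3.6 give (a).

*Part 1, necessity.* Assume (a). Then (E) holds by Remark 2.1, and Lemma 3.4 applies. By Lemmas 3.5 and 3.6, it remains to show that $e$ has a moment of order greater than two.

By (3.2)–(3.4),
$$|bY_+^{(1)}|=O_P(\|Y^{(1)}\|^2/B_n)=O_P(1+\max e_i^2)=O_P(\|p\|).$$
Since $Y_*^{(3)}=O_P(\|Y^{(3)}\|)$, (3.1) and (3.4) show that $\sum p_i/\|p\|$ is tight. We now use the fact that $p$ is bounded below; compare the tightness criterion of Griffin [5].

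Put $\ell(t)=E\min(p^2/t^2,1)$ and $n=\lfloor1/(4\ell(t))\rfloor$, where $t>\sigma^2$ is large. Each of the following events has probability at least $3/4$:

- $\|p\|<t$, by Markov's inequality;
- $\sum p_i\mathbb 1_{\{|p_i|\le t\}}$ is within $t$ of its mean $-nE[p;\,p>t]$, by Chebyshev's inequality;
- $|\sum p_i|\le K\|p\|$, for a suitable fixed $K$.

These events intersect, so $E[p;\,p>t]\le Ct\ell(t)$. The function $\Psi(t)=\int_t^\infty\ell(s)\,ds$ therefore satisfies
$$E[p;\,p>t]\le\Psi(t)\le t\ell(t)+2E[p;\,p>t]\le-(1+2C)\,t\Psi'(t).$$
Hence $\Psi$ decays polynomially, and $p$ has a moment of order greater than one.

*Part 3, and sufficiency in part 2.* Assume (N). For $t=(1,t_2,t_3)$, the triangle inequality and (3.10) give
$$\sqrt{W_{11}}\le\sqrt{tWt^T}+|t|(\|e\|+\|p\|)\le\sqrt{tWt^T}\;O_P(1+\|p\|/\sqrt n).$$
Minimizing over $t$ and using (3.12), we obtain
$$1\le\Lambda_n=O_P(1+\|p\|^2/n)=O_P(n^\epsilon)\quad\text{for every }\epsilon>0.\tag{3.14}$$
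Together with (3.3), this proves part 3. Also $b^2=O_P(\rho_n/B_n)=O_P(n^{-1/2})$, so $|b|\,\|p\|=o_P(\sqrt n)$. Lemma 3.6 shows that (L) implies (b).

*Part 2, necessity.* Assume (a) and (b). Then (N) holds, and Lemma 3.6 gives (D3) and $|\hat T_n^{(1)}|=|N_n|+o_P(1)$. Put $R_n^2=\Lambda_n\sum\tilde x_i^4/B_n^2$. We must show that $R_n\to0$ in probability.

Multiply $A_n$ on the right by an orthogonal matrix so that its first row is $(0,0,\nu_n)$, with $\nu_n>0$. Then $\Lambda_n/\Lambda_n^0\to1$, where $\Lambda_n^0=s_n^2\nu_n^2$. Along subsequences with bounded $\Lambda_n^0$, (D3) gives $R_n\to0$. So assume $\Lambda_n^0\to\infty$.

Let $f_i=Z_iA_n$ and $h=b\nu_n\tilde x^2$. By (3.5), the columns of $\hat YA_n$ are $f^{(1)}$, $f^{(2)}$ and $f^{(3)}-h$, up to vectors of norm $o_P(1)$. Also $\|h\|=(1+o_P(1))|N_n|R_n$.

The columns $f^{(1)},f^{(2)}$ are combinations of $e$ and $p$ with coefficients $O(n^{-1/2})$. We have
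$$\sum\tilde x_i^2(1+e_i^2)=O_P(B_n+\|Y^{(1)}\|^2+\|Y^{(3)}\|^2)=O_P(n^\epsilon s_n^2)$$
for every $\epsilon>0$. So (3.11) and (3.14) yield
$$|\langle h,f^{(1)}\rangle|+|\langle h,f^{(2)}\rangle|+n^{-1/2}\Big|\sum h_i\Big|=O_P(n^{2\epsilon}\rho_n/\sqrt n)=o_P(1).$$
Consequently, on the event $\|h\|\ge2$,
$$|\hat T_n|^2=(f_+^{(1)})^2+(f_+^{(2)})^2+\frac{(f_+^{(3)})^2}{\|f^{(3)}-h\|^2}+o_P(1).$$

Up to $o_P(1)$, $N_n$ is the inner product of $f_+$ with a nonrandom unit vector whose third coordinate is asymptotic to $(\Lambda_n^0)^{-1/2}$, and so tends to zero. Hence there is a linear form $N_n'$ in $f_+$ such that $(N_n,N_n',f_+^{(3)})\to N(0,I_3)$ and, on the same event,
$$(\hat T_n^{(2)})^2+(\hat T_n^{(3)})^2=(N_n')^2+\frac{(f_+^{(3)})^2}{\|f^{(3)}-h\|^2}+o_P(1).\tag{3.15}$$

There are constants $B_n^0$ with $B_n/B_n^0\to1$; in the SEIVM this holds because $\xi\in\mathrm{DAN}$. By (3.14),
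$$R_n^{1/2}=(1+o_P(1))\Big(\sum\zeta_i\Big)^{1/4}+o_P(1),\qquad\zeta_i=\Lambda_n^0(x_i-m_n)^4/(B_n^0)^2 .$$
By Lemma 3.2, any subsequential limit $R\in[0,\infty]$ of $R_n$ is independent of the limit of $f_+$.

Fix $\epsilon>0$ and $K>2/\epsilon$, and condition on $|N_n|>K$. By (b), the left side of (3.15) still has the limit $\chi_2^2$. On $\{R_n>\epsilon\}$ we have $\|f^{(3)}-h\|\ge K\epsilon-1-o_P(1)$. Thus, for $x>0$,
$$P(\chi_2^2\le2x^2)\ge P(R>\epsilon)\,P(|G|<x)\,P\{|G|<x(K\epsilon-1)\}.$$
Let $K\to\infty$, divide by $x$, and let $x\downarrow0$. This gives $P(R>\epsilon)=0$, which proves (L). □

### 3.5. Proofs of Theorems 2.2 and 2.3

Assume (A4) throughout this section.

*Step 1: sufficiency.* Suppose that (D1) and (D2) hold. Given the $\xi_i$, the vectors $(X_i,e_i,p_i)$ are independent and centered. Since $\sum\tilde\xi_i=0$, their covariance matrices sum to
$$\Sigma_n=n\,\mathrm{Cov}(q,e,p)+\sigma^2B_n\iota_1^T\iota_1 .$$
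Under (C), or under (E) with (F) or (S), this matrix lies between two constant multiples of $\mathrm{diag}(n+B_n,n,n)$. Hence
$$|(X_i,e_i,p_i)\Sigma_n^{-1/2}|^2\le C\Big(\frac{\tilde\xi_i^2}{n+B_n}+\frac1n\Big)(q_i^2+e_i^2+p_i^2).$$
The weights have bounded sum, and their maximum tends to zero. Lindeberg's condition follows, and Theorem 4.3 gives (N). In the SEIVM, where now $\xi\in\mathrm{DAN}$, we may replace $B_n$ by equivalent constants and $\bar\xi$ by $E\xi$.

Here $s_n^2$ is of order $n+B_n$, conditions (3.6) and (3.10) hold, and $\Lambda_n=O_P(1)$. Lemma 3.6 gives (a), and shows that (b) is then equivalent to (D3).

*Step 2: either (a) or (b) implies (D1) in the FEIVM.* We may assume (C). Suppose that $B_n/\sqrt n$ has a finite limit along a subsequence. Then $\sqrt n(D_n,\bar e)$ converges to a nondegenerate normal vector $(D,G_0)$ in $\mathbb R^4$. Also $\hat\beta$ converges to the corresponding function $\beta_\infty$ of $D$. Limits of this kind are familiar from weak instrument asymptotics [13].

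For $j=1,2,3$, respectively, the limit of $Y_*^{(3)}/\sqrt n$ is
$$D_{yy}-2\beta_\infty D_{xy}+\beta_\infty^2D_{xx},\qquad\beta^2(D_{xx}-D_{xy}^2/D_{yy}),\qquad D_{yy}-D_{xy}^2/D_{xx}.$$
None of these is integrable, since $D$ has a positive continuous density. For $j=1$, use that $|\beta_\infty|\ge1/|D_{xy}|$ when $D_{yy}-\lambda D_{xx}\ge1$. Under (a), however, (3.2) bounds the absolute value of this limit stochastically by a multiple of $\chi_3$. So (a) fails.

For (b), note that $(\hat T_n^{(1)})^2+(\hat T_n^{(2)})^2$ is the quadratic form of $\sqrt n(Ub,\bar e)$ in the inverse sample covariance matrix of $(u_i(\hat\beta),\,y_i-\hat\beta x_i)$. In all three cases $|Ub|\le C\|D_n\|$.

All but $O(n^{3/4})$ indices satisfy $|\tilde\xi_i|\le n^{-1/8}$. Keeping only these, we bound the sample covariance matrix from below by $\Sigma(\hat\beta)+o_P(1)$. Here $\Sigma(t)$ is the covariance matrix of $(u(t),\delta-t\varepsilon)$, where $u(t)$ is $u_i(t)$ with $(\delta,\varepsilon)$ in place of $(\tilde y_i,\tilde x_i)$.

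As $|t|\to\infty$, $u(t)/t$ tends to $-2\delta\varepsilon$, $-\delta\varepsilon$ or $-\varepsilon^2$, up to a constant. So (C) gives $\Sigma(t)\ge ct^2I_2$ for large $|t|$. Moreover, for a suitable $K$ and small $x$,
$$P(|\beta_\infty|>1/x,\ \|D\|+|G_0|<K)\ge cx .$$
Thus (b) would imply $P(\chi_2^2\le Cx^2)\ge cx$, which is false for small $x$.

*Step 3: (a) implies (D2).* Along subsequences with $B_n=o(n)$ there is nothing to prove. Otherwise apply Lemma 3.4 and (3.9). In the SEIVM, (D2) is equivalent to (D3), and hence to $\xi\in\mathrm{DAN}$.

Parts 1 and 2 of Theorem 2.3 are now proved. It remains to deduce (D3) from (b) alone. Under (A4) and (D1), condition (3.6) holds with $s_n=\sqrt{n+B_n}$. So (3.7) is available, and by (3.1) we may use $X$ there in place of $Y^{(1)}$.

*Step 4: (b) implies $\xi\in\mathrm{DAN}$ in the SEIVM.* Suppose $\xi\notin\mathrm{DAN}$. Then $E\xi^2=\infty$, so $n(1+\bar\xi^2)=o_P(\|\xi\|^2)$. In (3.7) we may therefore take
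$$N_n=\frac{\sum\xi_ie_i}{\|\xi\|},\qquad Q_n^2=\frac{\sum\xi_i^2(e_i-b^*\xi_i)^2}{\|\xi\|^2},\qquad b^*=\frac{\sum\xi_ie_i}{\|\xi\|^2}.$$

By Lévy's criterion there is a sequence $t\to\infty$ along which $n=\lfloor1/P(|\xi|>t)\rfloor$ satisfies $nE[\xi^2;|\xi|\le t]\le Kt^2$. Measure $\xi_i$ in units of $t$, and call $i$ large if $|\xi_i|>1$. The probability of exactly $k$ large indices tends to $1/(k!\exp(1))$. Given the large observations, with probability at least $1/2$ the others satisfy
$$\sum\xi_i^2+\sum\xi_i^2e_i^2+\Big|\sum\xi_ie_i\Big|\le C,\tag{3.16}$$
where $C$ does not depend on $k$. Fix a compact set avoiding zero that contains $e$ with positive probability. There are two cases.

First suppose that, for some $R$ and infinitely many of these $n$, a large $\xi_i$ lies in $[-R,R]$ with conditional probability at least $1/2$. Subdivide into squares of side $1/k$. A large pair $(\xi_i,e_i)$ falls into one of them with conditional probability at least $c/k^2$. This square contains a point $(\xi_0,e_0)$ whose coordinates are bounded and bounded away from zero.

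Require that there be exactly $k$ large pairs, all in this square, and that (3.16) hold. For large $k$ this has probability at least $\exp(-Ck\log k)$, once $n$ is large. On this event,
$$\sum\xi_ie_i=k\xi_0e_0+O(1),\qquad\|\xi\|^2=k\xi_0^2+O(1),\qquad b^*=e_0/\xi_0+O(1/k).$$
The large indices have residuals $e_i-b^*\xi_i=O(1/k)$. Thus $|N_n|\ge c\sqrt k$ and $Q_n\le C/\sqrt k$. Hence (b) implies $P(|G|\ge ck)\ge\exp(-Ck\log k)$, which is false for large $k$.

In the remaining case, for every $R$ the following event eventually has probability at least $c$, with $c$ independent of $R$. There is one large index, it has $|\xi_i|>R$ and $e_i$ in the chosen compact set, and (3.16) holds. On this event $|N_n|\ge c$ and $Q_n\le C/R$, for large $R$. So $\hat T_n$ is not tight. This proves Theorem 2.2.

*Step 5: (b) implies (D3) for normal scale mixtures in the FEIVM.* Suppose that (D3) fails. For each $n$, order the $|\tilde\xi_i|$ decreasingly. Choose a subsequence along which $\mathrm{Var}\,N_n$ converges and, for each $i$,
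$$\tilde\xi_i/s_n\to a_i,\qquad\omega_i\to\omega_i^\infty,\qquad\text{with }\omega_1^\infty>0 .$$
Put $s^2=\lim\mathrm{Var}\,N_n-\sigma^2\sum a_i^2$.

Split the sums at an index $k_n$ that tends to infinity slowly. The terms beyond $k_n$ satisfy Lindeberg's condition, and $\sum_{i>k_n}\omega_i^2\le1/k_n$. By Theorem 4.3, trivially so if $s=0$, the pair $(N_n,Q_n)$ converges in law to $(N,Q)$, where
$$N=\sum a_ie_i+sG,\qquad Q^2=\sum(a_ie_i-\omega_i^\infty N)^2+s^2,$$
and $G$ is independent of the $e_i$.

If $a_1=0$, then $B_n=o(n)$, and $s^2=\mathrm{Var}\,q>0$ by (C). In this case $|N|/Q\le1/\omega_1^\infty$, which contradicts (b).

Let $a_1\ne0$. Write $e_i=\varsigma_iG_i$, with positive scales $\varsigma_i$ independent of the standard normal variables $G_i$, and condition on the scales. Put
$$v=\sum a_i^2\varsigma_i^2+s^2,\qquad\pi_i=a_i^2\varsigma_i^2/v,\qquad Q_0^2=\sum(a_ie_i-\pi_iN)^2+s^2 .$$
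Conditionally, $N$ is $N(0,v)$ and independent of $Q_0$, and $EQ_0^2=v(1-\sum\pi_i^2)$. Since $Q\le Q_0+2|N|$, for $0<x<1/2$ we obtain
$$P(|N|\le xQ)\le\sqrt{\frac2\pi}\,\frac{x}{1-2x}\,E\Big(1-\sum\pi_i^2\Big)^{1/2}.$$
The last expectation is less than one. But (b) and (3.7) give $P(|N|\le xQ)\ge P(|G|<x)$, which is asymptotic to $\sqrt{2/\pi}\,x$ as $x\downarrow0$. This contradiction completes the proof of Theorem 2.3. □

## 4. Appendix: known results used in Section 3

**Theorem 4.1** ([7, Theorem 2.1]; [4] for i.i.d. variables). *Let $X_{n1},\dots,X_{nn}$ be independent real random variables, and put $V_n^2=\sum_iX_{ni}^2$. If $\sum_iX_{ni}/V_n\xrightarrow{\mathcal D}N(0,1)$, then $\max_i|X_{ni}|/V_n\xrightarrow{P}0$, and $V_n/b_n\xrightarrow{P}1$ for some positive constants $b_n$. Thus $X_{ni}/b_n$ is standard.*

A vector $Z$ is in GDAN if the sums of its independent copies converge to $N(0,I_d)$ after nonrandom centering and matrix norming. For $d=1$ this is DAN.

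**Theorem 4.2** ([8, 12]; see also [10, Section 4]). *If $Z\in\mathrm{GDAN}$, then $E|Z|^r<\infty$ for $r<2$, and $(Z_i-EZ)A_n$ is standard for suitable nonrandom $A_n$. For a nondegenerate real $\xi$, each of the following is equivalent to $\xi\in\mathrm{DAN}$:*

- *O'Brien's criterion: $\max\xi_i^2/\sum\xi_i^2\xrightarrow{P}0$;*
- *Lévy's criterion: $t^2P(|\xi|>t)/E[\xi^2;|\xi|\le t]\to0$ as $t\to\infty$.*

**Theorem 4.3** ([10, Theorem 3.1 and (3.4)]). *A rowwise independent array of centered vectors is standard if it satisfies Lindeberg's condition and its covariance matrices sum to $I_d+o(1)$.*

**Theorem 4.4** ([6]). *For an invertible matrix $X$, let $\mathcal O(X)=X(X^TX)^{-1/2}$. Then $\mathcal O(PXP')-\mathcal O(X)\to0$ as $P,P'\to I$, uniformly in $X$.*
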